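\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{cite}
\usepackage{bm}

\newcommand{\vect}[1]{\bm{#1}}
\newcommand{\uvec}[1]{\hat{\mathbf{#1}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Th}{\Theta_{\mathrm{h}}}
\newcommand{\Ts}{\Theta_{\mathrm{s}}}
\newcommand{\vsw}{v_{\mathrm{s}}}
\newcommand{\osw}{\omega_{\mathrm{s}}}
\newcommand{\Dr}{D_{\mathrm{r}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Os}{\mathbf{O}}

\begin{document}

\title{Hydrodynamic interactions remove the curvature-induced localization in large clouds of circle swimmers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Microswimmers on curved paths gather closer to the center of a trap than straight swimmers do. Numerical solutions of a dynamical density functional theory for a few swimmers indicated that this localization survives hydrodynamic interactions. Here, we treat the same nonlinear theory analytically and prove that the effect is lost in large dilute monolayers of pushers. For $N$ swimmers of radius $a$ in a wide trap of size $R$, the outcome depends on the coupling $\lambda=3Na/4R$. For $\lambda\to0$, the steady density is a Boltzmann distribution at the familiar swim temperature, which falls with increasing curvature. For $\lambda\to\infty$, it is a Boltzmann distribution of thermal energy $k_\mathrm{B}T+fL/2$, where $fL$ is the force dipole of a swimmer. Speed and curvature then drop out. We bound the error of this law for the long-time average of every solution that remains dilute, whether steady, symmetric, or neither. Moreover, we construct dilute steady states and derive the equation that connects both limits. It shows that hydrodynamic interactions switch from compressing to expanding a symmetric cloud of pushers at an explicit circling frequency. For pullers, it excludes steady clouds on the scale of the trap beyond an explicit coupling strength.
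\end{abstract}

\maketitle

\section{Introduction}

Many microswimmers move along circles. Examples are bacteria near surfaces \cite{lauga}, L-shaped active colloids \cite{kummel}, and marine algae at an air--liquid interface \cite{huang}. Circling lowers the long-time diffusivity \cite{teeffelen}, so that these swimmers are easier to confine than straight ones. For non-interacting particles in harmonic traps, the effect has been quantified by effective temperatures and exact moments \cite{caprini,pattanayak}.

Much less is known when the swimmers interact through the surrounding fluid. Trapped straight swimmers can then assemble into a fluid pump \cite{nash,hennes,menzel}. Hoell, L\"owen, and Menzel derived a dynamical density functional theory (DDFT) for hydrodynamically interacting circle swimmers \cite{hoell}, and later one for swimmer mixtures \cite{hoellmulti}. In Ref.~\cite{hoell}, they evaluated the theory numerically for four swimmers in a planar quartic trap. They concluded that curvature localizes the swimmers with or without hydrodynamic interactions, which only seemed to weaken the effect slightly.

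However, hydrodynamic interactions in a monolayer accumulate over long distances, because the flow within the plane is compressible. For passive colloids, they act like a Coulomb repulsion and make the collective diffusivity diverge \cite{bleibel,pelaez}. Similarly, the orbit-averaged flow of a circling pusher is repulsive within its plane, and that of a puller is attractive \cite{michelin}. Such repulsion produces hyperuniform states of circle swimmers \cite{huang,thambi}. For homogeneous sheets of straight swimmers, \v{S}kult\'ety \textit{et al} showed by linear stability analysis that long density waves are damped for pushers and amplified for pullers \cite{skultety}. The resulting clusters of pullers were seen in simulations \cite{bardfalvy}. These studies identify the mechanism on which we build. To our knowledge, its nonlinear consequences for a trapped cloud have not been determined.

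Here, we determine them for the DDFT of Ref.~\cite{hoell} in wide traps. We keep the extended force dipoles, the Rotne--Prager mobilities, the hydrodynamic rotations, the steric interactions, and the full orientational distribution. Two effective temperatures turn out to compete. In units of the bath temperature $T$, they read
\begin{equation}
\Ts=1+\frac{\vsw^2\Dr}{2\mu^{\mathrm t}k_\mathrm{B}T\,(\Dr^2+\osw^2)},
\qquad
\Th=1+\frac{fL}{2k_\mathrm{B}T}.
\label{temps}
\end{equation}
In these expressions, $\vsw$ and $\osw$ are the speed and angular velocity of an isolated swimmer, $\mu^{\mathrm t}$ is its mobility, $\Dr$ its rotational diffusivity, and $fL$ its force dipole. The swim temperature $\Ts$ follows from the known long-time diffusivity and contains the localizing effect. Our main result is that the hydrodynamic temperature $\Th$ replaces it entirely in large dilute clouds of pushers.

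We specify the theory in section~\ref{sec:model}. In section~\ref{sec:ineq}, we derive a free-energy inequality that holds uniformly in the number of swimmers and the size of the trap. The consequences for trapped pushers and pullers are worked out in section~\ref{sec:trap}. We conclude in section~\ref{sec:concl}.

\section{Model and dynamical density functional theory}
\label{sec:model}

We measure lengths in units of the steric range $\sigma$, energies in units of $k_\mathrm{B}T$, and times in units of $\sigma^2/\mu^{\mathrm t}k_\mathrm{B}T$. Positions $\vect r$ and orientations $\uvec n=(\cos\varphi,\sin\varphi)$ are restricted to a plane of normal $\uvec z$ in an unbounded three-dimensional fluid. Gradients, Fourier transforms, and convolutions, marked by $*$, refer to this plane. Integrals without a displayed measure run over all spatial and angular variables of the integrand.

\subsection{Swimmers and their interactions}

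In the model of Ref.~\cite{hoell}, a sphere of radius $a$ is rigidly connected to two point forces $\pm f\uvec n$. Pushers have $f>0$ and pullers $f<0$. Relative to the sphere, the forces are located at
\begin{equation}
\vect b_+=\alpha L\uvec n+\gamma L\,\uvec z\times\uvec n,\qquad
\vect b_-=\vect b_+-L\uvec n,
\end{equation}
where $a<|\vect b_\pm|<1/2$. The swimmer moves with velocity $\vsw\uvec e$ along a body-fixed unit vector $\uvec e(\varphi)$ and rotates at the rate $\osw$. Its swimming radius $\vsw/|\osw|$ is tuned by $\alpha$ and $\gamma$, which leave $fL$ unchanged.

The hydrodynamic couplings are built from
\begin{equation}
\fl \Os(\vect r)=\frac{\mathbf 1+\uvec r\uvec r}{r},\qquad
\vect\mu_\kappa(\vect r)=\frac{3a}{4}\Os(\vect r)+\frac{\kappa a^3}{4r^3}(\mathbf 1-3\uvec r\uvec r),\qquad
\vect m(\vect r)=\frac{3a}{4}\frac{\vect r\times\uvec z}{r^3}.
\end{equation}
A force on one body translates another body via $\vect\mu_2$ and rotates it via $\vect m$. The active forces induce the velocity and angular velocity
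\begin{eqnarray}
\vect u^{\mathrm a}_\varphi(\vect r)&=&f\left[\vect\mu_1(\vect r-\vect b_+)-\vect\mu_1(\vect r-\vect b_-)\right]\cdot\uvec n,\label{ua}\\
\Omega^{\mathrm a}_\varphi(\vect r)&=&f\left[\vect m(\vect r-\vect b_+)-\vect m(\vect r-\vect b_-)\right]\cdot\uvec n .
\end{eqnarray}
The steric pair potential is $w(r)=\epsilon_0\exp(-r^4)$ with $\epsilon_0\ge0$, and the trapping potential is $V(r)=(r/R)^4$.

We denote the one-swimmer density by $\psi(\vect r,\varphi,t)$ and set $\rho=\int\dd\varphi\,\psi$, so that $\int\rho=N$. With $W=w*\rho$, the currents of Ref.~\cite{hoell} combine to
\begin{equation}
\fl \partial_t\psi=-\nabla\cdot\left[(\vsw\uvec e+\vect u-\nabla V-\nabla W)\psi-\nabla\psi\right]
-\partial_\varphi\left[(\osw+\Omega)\psi-\Dr\partial_\varphi\psi\right],
\label{ddft}
\end{equation}
where $\Dr=3/(4a^2)$ and
\begin{eqnarray}
\vect u&=&(g\vect\mu_2)*\vect F+\int\dd\varphi\,(g\vect u^{\mathrm a}_\varphi)*\psi,\label{flow}\\
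\Omega&=&(g\vect m)*\vect F+\int\dd\varphi\,(g\Omega^{\mathrm a}_\varphi)*\psi,\label{vort}\\
\vect F&=&-\nabla\rho-\rho\nabla(V+W).
\end{eqnarray}
The pair distribution function is $g=\exp(-w)$, except that it has to be cut off where swimmers overlap and the kernels diverge. We implement this by a smooth radial factor that vanishes for $r\le1/2$ and equals one for $r\ge1$. The choice of this factor does not affect our limiting laws. No further approximation is made.

\subsection{Dilute clouds}

The theory is intended for suspensions of low density. We quantify the density by
\begin{equation}
\delta(t)=\sup_{\vect r}\,(K*\rho)(\vect r,t),\qquad K(r)=(1+r)^{-2}.
\end{equation}
For a smooth cloud, $\delta$ is the peak area fraction up to a factor of order $\ln R$. We call a solution \textit{dilute} if $\delta(t)\le\delta_*$ at all times. The constant $\delta_*\in(0,1]$ is fixed in section~\ref{sec:ineq} and does not depend on $N$ or $R$.

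Throughout, we choose $0<\varepsilon<1$ and assume
\begin{equation}
R\ge1,\qquad 0<N\le R^{2-\varepsilon}.
\label{range}
\end{equation}
The mean area fraction then vanishes as $R\to\infty$. Nevertheless, the hydrodynamic coupling
\begin{equation}
\lambda=\frac{3Na}{4R}
\end{equation}
can tend to any value from zero to infinity.

Solutions are understood to be smooth and positive, and to decay at large $r$ faster than any power, with at most polynomially growing derivatives of $\ln\psi$. This permits the integrations by parts below. The steady states constructed in the appendix have these properties. The letters $C$ and $c$ denote positive constants that may change from line to line. They may depend on the swimmer parameters, on $g$, on $\varepsilon$, and on a given test function, but never on $N$, $R$, $t$, or the solution.

\section{A free-energy inequality for circle swimmers}
\label{sec:ineq}

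Our strategy combines an entropy balance, as used for active suspensions in Ref.~\cite{saintillan}, with a corrector of the kind known from homogenization theory \cite{pavliotis}. We measure gradients and forces by
\begin{equation}
\fl i=\int\dd\varphi\,\frac{|\nabla\psi|^2+\Dr(\partial_\varphi\psi)^2}{\psi},\qquad
j=i+\rho|\nabla V|^2+\rho|\nabla W|^2,
\end{equation}
and abbreviate
\begin{equation}
\cI=\int i,\qquad \cM=\int\rho|\nabla V|^2,\qquad \cJ=\int j .
\end{equation}
Since $|\psi-\rho/2\pi|\le\int\dd\varphi\,|\partial_\varphi\psi|$, the Cauchy--Schwarz inequality gives
\begin{equation}
|\nabla\rho|+|\vect F|+\int\dd\varphi\,\left|\psi-\frac{\rho}{2\pi}\right|\le C\sqrt{\rho j}.
\label{local}
\end{equation}
In particular, $|\int\dd\varphi\,\beta\psi|\le C\sqrt{\rho j}$ for any given bounded function $\beta(\varphi)$ of zero mean.

\subsection{Decomposition of the flow}

We first isolate the part of the flow that grows with the size of the cloud. Let $\Gamma$ be the normalized Gaussian of unit variance, and let $\mathbf G=(3a/4)\,\Os*\Gamma$. This kernel is smooth, and its Fourier transform
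\begin{equation}
\tilde{\mathbf G}(\vect k)=\frac{3a}{4}\,\frac{2\pi}{k}\,(2\cdot\mathbf 1-\uvec k\uvec k)\,\rme^{-k^2/2}
\label{fourier}
\end{equation}
is positive definite. At large $r$, $\mathbf G$ differs from $(3a/4)\Os$ by $O(r^{-3})$, and so do their derivatives. We write $\vect u=\vect u_0+\vect u_1$, where
\begin{equation}
\fl \vect u_0=\mathbf G*\vect H,\qquad
\vect H=\vect F-\frac{fL}{2}\nabla\rho=-\Th\nabla\rho-\rho\nabla(V+W).
\label{H}
\end{equation}
By (\ref{flow}), the remainder is exactly
\begin{equation}
\vect u_1=(g\vect\mu_2-\mathbf G)*\vect F
+\int\dd\varphi\,(g\vect u^{\mathrm a}_\varphi)*\left(\psi-\frac{\rho}{2\pi}\right)+\vect Z*\rho,
\label{u1}
\end{equation}
with
\begin{equation}
\vect Z=\frac{g}{2\pi}\int\dd\varphi\,\vect u^{\mathrm a}_\varphi+\frac{fL}{2}\nabla\cdot\mathbf G .
\end{equation}

The first two kernels in (\ref{u1}) are bounded by $CK$. To treat the third, we expand (\ref{ua}) at large distances,
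\begin{equation}
\vect u^{\mathrm a}_\varphi=-\frac{3a}{4}fL\,(\uvec n\cdot\nabla)\,\Os\cdot\uvec n+O(r^{-3}).
\end{equation}
The angular mean of $\uvec n\uvec n$ is $\mathbf 1/2$. Thus, the terms of order $r^{-2}$ cancel in $\vect Z$, which is the reason for the definition of $\Th$. By rotational symmetry, $\vect Z=Z_1(r)\uvec r+Z_2(r)\,\uvec z\times\uvec r$ with $|Z_l|\le C(1+r)^{-3}$. The functions $Y_l(r)=-\int_r^\infty\dd s\,Z_l(s)$ therefore obey $|Y_l|\le CK$, and
\begin{equation}
\vect Z*\rho=Y_1*\nabla\rho+\uvec z\times(Y_2*\nabla\rho).
\end{equation}
The kernels in (\ref{vort}) and in $\nabla W=w*\nabla\rho=(\nabla w)*\rho$ are bounded by $CK$ as well. With $S=K*\sqrt{\rho j}$, we obtain from (\ref{local})
\begin{equation}
|\vect u_1|+|\nabla W|\le CS,\qquad |\Omega|\le C(S+\delta),\qquad|\nabla W|\le C\delta .
\label{point}
\end{equation}

Next, we introduce the norm $\|S\|_\rho=(\int\rho|S|^2)^{1/2}$. The Cauchy--Schwarz inequality gives $S^2\le(K*\rho)(K*j)$, so that
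\begin{equation}
\|S\|_\rho^2\le\delta\int\rho\,(K*j)=\delta\int j\,(K*\rho)\le\delta^2\cJ .
\label{schur}
\end{equation}
The same argument applies to $\vect u_0$ with $\sqrt K$ in place of $K$, because $|\mathbf G|\le C\sqrt K$ and $\sqrt K*\rho\le\sqrt{N\delta}$. As $\delta\le N$, we arrive at
\begin{equation}
\|\vect u_1\|_\rho+\|\nabla W\|_\rho\le C\delta\sqrt{\cJ},\qquad
\|\vect u\|_\rho\le C\sqrt{N\delta\cJ}.
\label{norms}
\end{equation}
All estimates so far hold for either sign of $\Th$.

\subsection{Balance of energy and entropy}

To remove the self-propulsion from our balances, we use
\begin{equation}
\vect\chi(\varphi)=\vsw\,\frac{\Dr\uvec e+\osw\,\uvec z\times\uvec e}{\Dr^2+\osw^2},\qquad
\osw\vect\chi'+\Dr\vect\chi''=-\vsw\uvec e .
\label{chi}
\end{equation}
This vector is the mean total future displacement of a free swimmer. Both $\vect\chi$ and $\vect\chi'$ have zero angular mean and magnitude at most $\vsw/\Dr$. For a scalar field $h(\vect r)$ and a vector field $\vect A(\vect r)$, (\ref{ddft}) and (\ref{chi}) imply
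\begin{eqnarray}
\fl\frac{\dd}{\dd t}\int\psi\,(h+\vect\chi\cdot\vect A)
=\int\psi\Big\{\vsw\uvec e\cdot(\nabla h-\vect A)+(\vect u-\nabla V-\nabla W)\cdot\nabla h+\nabla^2h\nonumber\\
{}+\left[(\vsw\uvec e-\nabla V-\nabla W)\cdot\nabla+\nabla^2\right](\vect\chi\cdot\vect A)\nonumber\\
{}+\vect u\cdot\nabla(\vect\chi\cdot\vect A)+\Omega\,\vect\chi'\cdot\vect A\Big\}.
\label{master}
\end{eqnarray}

We now assume $\delta\le1$ and set $h=V$. The obvious choice $\vect A=\nabla V$ grows too quickly at infinity. Yet, a corrector is needed only where the swimming can compete with the trapping force. In terms of $y=r/R^{4/3}$, we have $|\nabla V|=4y^3$. We therefore choose $\vect A=\zeta(y)\nabla V$. Here, $\zeta$ is a fixed smooth function of compact support, with $0\le\zeta\le1$ and $\zeta=1$ for $4y^3\le2\vsw+1$. Then
\begin{eqnarray}
\fl |\vect A|\le\min\{C,|\nabla V|\},\qquad \vsw|\nabla V-\vect A|\le\frac12|\nabla V|^2,\nonumber\\
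\fl |\nabla\vect A|\le CR^{-4/3},\qquad
(1+|\nabla V|)|\nabla\vect A|+|\nabla^2\vect A|+\nabla^2V\le C\,\frac{r^2+R^2}{R^4}.
\label{Abounds}
\end{eqnarray}

We estimate the last line of (\ref{master}) using (\ref{local}) and (\ref{point})--(\ref{norms}). Since $N\le R^2$, its first term contributes at most
\begin{equation}
CR^{-4/3}\int|\vect u|\sqrt{\rho j}\le CR^{-4/3}\sqrt{N\delta}\,\cJ\le C\sqrt\delta\,\cJ .
\end{equation}
Its second term contributes at most $C\int(S+\delta|\nabla V|)\sqrt{\rho j}\le C\delta\cJ$. The first two lines are controlled by (\ref{Abounds}), by $|\nabla W|\le C$, and by $|\int\rho\nabla W\cdot\nabla V|\le C\delta\cJ$. With $\cB=R^{-4}\int\rho\,(r^2+R^2)$, we find
\begin{equation}
\fl\frac{\dd}{\dd t}\int\psi\,(V+\vect\chi\cdot\vect A)\le\int\rho\,\vect u\cdot\nabla V-\frac12\cM+C\cB+C\sqrt\delta\,\cJ .
\label{bal1}
\end{equation}

For the steric energy and the entropy, (\ref{ddft}) gives
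\begin{eqnarray}
\fl\frac{\dd}{\dd t}\,\frac12\int\rho W
=\int\nabla W\cdot\left[\vsw\int\dd\varphi\,\uvec e\psi+\rho(\vect u-\nabla V-\nabla W)-\nabla\rho\right]\nonumber\\
\le\int\rho\,\vect u\cdot\nabla W+C\delta\cJ,\label{bal2}\\
\fl\frac{\dd}{\dd t}\int\psi\ln\psi=\int(\vect u-\nabla V-\nabla W)\cdot\nabla\rho-\cI
\le\int\vect u\cdot\nabla\rho-\cI+C\cB+C\delta\cJ .\label{bal3}
\end{eqnarray}
In (\ref{bal3}), the self-propulsion drops out because $\uvec e\cdot\nabla\psi$ is a spatial divergence. The rotational drift drops out because $\osw+\Omega$ does not depend on $\varphi$.

For $\Th>0$, which includes all pushers, we define
\begin{equation}
\cF=\int\psi\,(V+\vect\chi\cdot\vect A)+\frac12\int\rho W+\Th\int\psi\ln\psi .
\end{equation}
In $\dd\cF/\dd t$, the three terms containing $\vect u$ add up to
\begin{equation}
-\int\vect u\cdot\vect H\le-\cD+C\delta\cJ,\qquad \cD=\int\vect H\cdot(\mathbf G*\vect H)\ge0 .
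\end{equation}
Because $\cM=16R^{-8}\int\rho r^6$, any fixed multiple of $\cB$ is at most $\cM/4+CN/R^2$. Moreover, (\ref{norms}) implies $\cJ\le2(\cI+\cM)$ for small $\delta$. We can thus fix $\delta_*$ so small that the terms $C\sqrt\delta\,\cJ$ use up at most half of $\Th\cI+\cM/4$. For $\delta\le\delta_*$, this leaves us with
\begin{equation}
\frac{\dd\cF}{\dd t}+\cD+c\,\cJ\le C\,\frac{N}{R^2}.
\label{key}
\end{equation}
The right-hand side is linear in $N$, while the hydrodynamic dissipation $\cD$ is quadratic in the force density $\vect H$. This mismatch determines the shape of large clouds.

\section{Circle swimmers in a wide trap}
\label{sec:trap}

We pass to the scale of the trap by setting
\begin{equation}
\fl\vect x=\frac{\vect r}{R},\qquad p(\vect x,t)=\frac{R^2}{N}\rho(\vect r,t),\qquad \cV(x)=x^4,\qquad J=\frac{R^2}{N}\cJ .
\end{equation}
Angular brackets denote averages over the probability density $p$. Functions of $\vect x$ are differentiated with respect to $\vect x$, and $\|\cdot\|_q$ is the usual $L^q$ norm. The Boltzmann distribution $p_\Theta\propto\exp(-x^4/\Theta)$ has mean-square radius $\sqrt{\Theta/\pi}$.

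By construction, $J\ge4\|\nabla\sqrt p\|_2^2+16\langle x^6\rangle$. We apply the planar Gagliardo--Nirenberg inequality $\|\phi\|_{2q}\le C_q\|\phi\|_2^{1/q}\|\nabla\phi\|_2^{1-1/q}$ \cite{nirenberg} to $\phi=\sqrt p$ and find
\begin{equation}
\|p\|_q\le C_q(1+J),\qquad1\le q<\infty .
\label{GN}
\end{equation}
This has two consequences. First, H\"older's inequality with $q=4/\varepsilon$ and (\ref{range}) give
\begin{equation}
\delta\le\|K\|_{q/(q-1)}\,NR^{-2+2/q}\,\|p\|_q\le CR^{-\varepsilon/2}(1+J).
\label{deltaJ}
\end{equation}
Second, any sequence of densities $p$ with bounded $J$ has a subsequence that converges to a probability density in every $L^q$ with $1\le q<\infty$. Indeed, Rellich's theorem \cite{lieb} yields local convergence of $\sqrt p$, the sixth moment prevents a loss of mass, and (\ref{GN}) extends the convergence from $L^1$ to $L^q$. For the limit, $\|\nabla\sqrt p\|_2$ and $\langle x^6\rangle$ remain finite.

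\subsection{Loss of localization at strong coupling}

Let $\Th>0$, and consider any dilute solution. We denote long-time averages by $\overline Y=\limsup_{t\to\infty}t^{-1}\int_0^t\dd t'\,Y(t')$. At fixed $N$ and $R$, the functional $\cF$ is bounded below. This is because $\vect\chi\cdot\vect A$ is bounded, $W\ge0$, and the remaining terms are minimized by a Boltzmann distribution. Integrating (\ref{key}) over time therefore yields
\begin{equation}
\overline J\le C,\qquad \overline{R^3\cD/N^2}\le C/\lambda .
\label{means}
\end{equation}

It remains to convert small dissipation into information on the density. Without the steric force, $\cD$ is a squared kernel Stein discrepancy. Such quantities are known in statistics as entropy dissipations \cite{liu} and as a means of controlling averages \cite{gorham}, and we borrow the latter idea. Let $\vect X(\vect x)$ be a bounded vector field with bounded derivatives and $\int\dd\vect k\,k|\tilde{\vect X}|^2<\infty$. For $\vect X_R(\vect r)=\vect X(\vect r/R)$, an integration by parts gives
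\begin{equation}
\frac NR\left\langle\nabla\cV\cdot\vect X-\Th\nabla\cdot\vect X\right\rangle
=-\int\vect H\cdot\vect X_R-\int\rho\,\nabla W\cdot\vect X_R .
\end{equation}
The last integral is at most $C\delta\sqrt{N\cJ}$ in magnitude. In the first, replacing $\vect X_R$ by $\Gamma*\vect X_R$ costs at most $CR^{-1}\int|\vect H|\le CR^{-1}\sqrt{N\cJ}$. By (\ref{fourier}) and the Cauchy--Schwarz inequality,
\begin{equation}
\fl\left|\int\vect H\cdot(\Gamma*\vect X_R)\right|^2
\le C\int\dd\vect k\,\frac{\rme^{-k^2/2}}{k}|\tilde{\vect H}|^2\int\dd\vect k\,k|\tilde{\vect X}_R|^2\le CR\,\cD .
\end{equation}
Using $\delta\le\sqrt\delta$ and (\ref{deltaJ}), we obtain at each instant
\begin{equation}
\fl\left|\left\langle\nabla\cV\cdot\vect X-\Th\nabla\cdot\vect X\right\rangle\right|
\le C\left[\left(R^3\cD/N^2\right)^{1/2}+R^{-\varepsilon/4}(1+J)\right].
\label{stein}
\end{equation}

To extract the size of the cloud, we use the field
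\begin{equation}
\vect X_\Theta(\vect x)=\frac{\vect x}{4x^2}\left[1-\rme^{x^4/\Theta}\,\mathrm{erfc}\!\left(x^2/\sqrt\Theta\right)\right].
\end{equation}
Differentiation shows that
\begin{equation}
\nabla\cV\cdot\vect X_\Theta-\Theta\,\nabla\cdot\vect X_\Theta=x^2-\sqrt{\Theta/\pi}.
\label{poisson}
\end{equation}
The field is smooth at the origin, and its $l$th derivatives are $O(x^{-1-l})$ at infinity. It is admissible because of the Sobolev inequality $\int\dd\vect k\,k|\tilde{\vect X}|^2\le C\|\nabla\vect X\|_{4/3}^2$. Combining (\ref{means}), (\ref{stein}), and (\ref{poisson}), we reach our central result.

\textit{For $\Th>0$ and all $N$ and $R$ satisfying (\ref{range}), every dilute solution of the DDFT obeys}
\begin{equation}
\overline{\left|\frac{\langle r^2\rangle}{R^2}-\sqrt{\frac{\Th}{\pi}}\,\right|}\le C\left(\lambda^{-1/2}+R^{-\varepsilon/4}\right).
\label{main}
\end{equation}
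\textit{Moreover, uniformly over these solutions,}
\begin{equation}
\overline{\|p-p_{\Th}\|_1}\to0\qquad\mbox{\textit{as}}\quad\lambda\to\infty .
\label{mainL1}
\end{equation}

To verify (\ref{mainL1}), we note that $\lambda\to\infty$ implies $R\to\infty$ by (\ref{range}). Consider a sequence of instantaneous states with $R\to\infty$, $R^3\cD/N^2\to0$, and $J\le J_0$ for some fixed $J_0$. By (\ref{stein}) for smooth fields of compact support, each limit point satisfies $p\nabla\cV+\Th\nabla p=0$. Hence the sequence converges to $p_{\Th}$. For any $J_0$ and $\eta>0$, there is thus an $\eta'>0$ such that $\|p-p_{\Th}\|_1\le\eta$ whenever $J\le J_0$, $R\ge1/\eta'$, and $R^3\cD/N^2\le\eta'$. By (\ref{means}), the first and third conditions fail during a fraction of time of at most $C/J_0+C/(\lambda\eta')$. Since $\|p-p_{\Th}\|_1\le2$ always, the claim follows on taking $\lambda\to\infty$, and then $J_0\to\infty$ and $\eta\to0$.

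Thus, straight and tightly circling pushers of equal force dipole form the same cloud in this limit. We have assumed neither stationarity nor symmetry. In particular, a dilute cloud cannot persistently keep a finite excess fraction of its swimmers in a ring or a circulating spot as $\lambda\to\infty$.

The physical reason is a force balance. The trapping force is passed on to the fluid, while swimming itself is force-free. Only the thermal pressure and the mean dipolar stress, together $\Th\rho$, can compensate it. Any imbalance drives a flow that is about $\lambda$ times faster than the drift of a single swimmer.

\subsection{Steady states at arbitrary coupling}
\label{sec:cross}

For $\Th>0$, (\ref{key}) and (\ref{deltaJ}) show that every dilute steady state satisfies
\begin{equation}
J\le C,\qquad\delta\le CR^{-\varepsilon/2}.
\label{gap}
\end{equation}
In a wide trap, $\delta$ is therefore much smaller than the assumed bound $\delta_*$. In the appendix, we use this gap to prove that \textit{there is an $R_0$ such that a dilute, rotationally symmetric steady state exists for all $R\ge R_0$ and $0<N\le R^{2-\varepsilon}$.} For these states, (\ref{main}) and (\ref{mainL1}) hold without time averages and without any assumption on the density.

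We now consider steady states with $J\le C$, allowing either sign of $\Th$. In (\ref{master}), we insert the function $h(\vect r/R)$ and choose $\vect A$ as its gradient with respect to $\vect r$. We require the first three derivatives of $h$ to be bounded. The symmetric part of the angular mean of $\vsw\uvec e\vect\chi$ equals $(\Ts-1)\mathbf 1$. Dividing by $N/R^2$, we obtain
\begin{equation}
\left\langle\Ts\nabla^2h-\nabla\cV\cdot\nabla h\right\rangle
=\lambda\int p\,\nabla h\cdot(\Os*\Gamma_R*\vect B)+O(\delta+R^{-1}).
\label{weak}
\end{equation}
Here, the integral stems from $\vect u_0$, with $\Gamma_R(\vect x)=R^2\Gamma(R\vect x)$ and
\begin{equation}
\vect B=p\nabla\cV+\Th\nabla p+p\nabla_{\vect x}W .
\end{equation}
The error follows from (\ref{local}) and (\ref{point})--(\ref{norms}). Before the division, the terms $(\vect u_1-\nabla W)\cdot\vect A$ and $\Omega\vect\chi'\cdot\vect A$ contribute at most $C\delta R^{-1}(\sqrt{N\cJ}+\cJ)$. The anisotropic part of $\vsw\uvec e\vect\chi$ and the term $\nabla(V+W)\cdot\nabla(\vect\chi\cdot\vect A)$ contribute at most $CR^{-2}\sqrt{N\cJ}$. Finally, $\nabla^2(\vect\chi\cdot\vect A)$ and $\vect u\cdot\nabla(\vect\chi\cdot\vect A)$ contribute at most $CNR^{-3}$ and $CR^{-2}\sqrt{N\delta}\,\cJ$, respectively.

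The Hardy--Littlewood--Sobolev inequality \cite{lieb} states that convolution with $1/x$ maps $L^{4/3}$ boundedly into $L^4$ in the plane. By H\"older's inequality and (\ref{GN}),
\begin{equation}
\|\vect B\|_{4/3}\le\|\sqrt p\|_4\,\|\vect B/\sqrt p\|_2\le C,\qquad\|p\nabla h\|_{4/3}\le C .
\label{Bbound}
\end{equation}
The integral in (\ref{weak}) is therefore bounded. Choosing $\nabla h=\vect X_{\Ts}$, we find that \textit{for $\Th>0$ every dilute steady state also obeys}
\begin{equation}
\left|\frac{\langle r^2\rangle}{R^2}-\sqrt{\frac{\Ts}{\pi}}\,\right|\le C\left(\lambda+R^{-\varepsilon/2}\right).
\label{small}
\end{equation}
Since $\Ts$ decreases with $|\osw|$, this establishes localization by curvature in wide traps at weak coupling.

Next, we let $R\to\infty$ while $\lambda$ tends to a finite value. Along a subsequence, $p$ converges in every $L^q$ with $q<\infty$. Then $\Os*\Gamma_R*(p\nabla h)$ converges in $L^4$. By (\ref{Bbound}), $\vect B$ converges weakly in $L^{4/3}$, and its steric part is $O(\delta)$ and vanishes by (\ref{deltaJ}). We may thus pass to the limit in (\ref{weak}) for smooth $h$ of compact support. \textit{Every limit is a probability density that solves, in the sense of distributions,}
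\begin{equation}
\fl\nabla\cdot\left(\Ts\nabla p+p\nabla\cV-p\,\vect U\right)=0,\qquad
\vect U=-\lambda\,\Os*\left(\Th\nabla p+p\nabla\cV\right).
\label{cross}
\end{equation}
All microscopic parameters enter only through $\Ts$, $\Th$, and $\lambda$. For $\lambda=0$, the uniqueness theorem quoted in the appendix gives $p=p_{\Ts}$. We now analyze the limiting densities for $0<\lambda<\infty$.

\subsection{Pushers}

Let $\Th>0$, and let $p$ be rotationally symmetric. Then $\vect U=U(x)\uvec x$. The current in (\ref{cross}) is radial and free of divergence, so it vanishes,
\begin{equation}
\Ts\nabla p=p\,(\vect U-\nabla\cV).
\label{noflux}
\end{equation}
On radial vector fields, convolution with $\Os$ amounts to multiplication by $2\pi/k$ in Fourier space. Writing $|\nabla|$ for multiplication by $k$, we combine (\ref{cross}) and (\ref{noflux}) to
\begin{equation}
\frac{\Ts}{2\pi\lambda}|\nabla|\vect U+\Th\,p\,\vect U=(\Th-\Ts)\,p\nabla\cV .
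\label{Ueq}
\end{equation}

This equation fixes the sign of $U$. We split $U=U_+-U_-$ into its positive and negative parts and set $\vect U_\pm=U_\pm\uvec x$. By (\ref{Bbound}) and the boundedness of Riesz transforms, these fields lie in $L^4$ and have gradients in $L^{4/3}$. Hence they may be inserted into the positive definite form
\begin{equation}
\fl Q(\vect P,\vect P')=\int\vect P\cdot|\nabla|\vect P'
=\frac{1}{4\pi}\int\dd\vect x\,\dd\vect y\,
\frac{[\vect P(\vect x)-\vect P(\vect y)]\cdot[\vect P'(\vect x)-\vect P'(\vect y)]}{|\vect x-\vect y|^3}.
\end{equation}
With $\vartheta$ denoting the angle between $\vect x$ and $\vect y$, we have
\begin{equation}
Q(\vect U_+,\vect U_-)=-\frac{1}{2\pi}\int\dd\vect x\,\dd\vect y\,\frac{U_+(x)U_-(y)\cos\vartheta}{|\vect x-\vect y|^3}\le0 .
\end{equation}
The sign follows by pairing $\vartheta$ with $\pi-\vartheta$, since the positive cosine belongs to the smaller distance. Multiplying (\ref{Ueq}) by $\vect U_-$ and integrating yields
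\begin{equation}
\fl\frac{\Ts}{2\pi\lambda}\left[Q(\vect U_+,\vect U_-)-Q(\vect U_-,\vect U_-)\right]-\Th\langle U_-^2\rangle
=4(\Th-\Ts)\langle x^3U_-\rangle .
\end{equation}
For $\Th\ge\Ts$, this requires $U_-=0$. In the same way, $U_+=0$ for $\Th\le\Ts$. By (\ref{Ueq}), $U$ vanishes identically only if $\Th=\Ts$.

According to (\ref{noflux}), the ratio $p/p_{\Ts}$ has logarithmic derivative $U/\Ts$ and is thus monotonic. Its covariance with $x^2$ under $p_{\Ts}$ has the sign of $U$. Consequently, \textit{for every $\lambda>0$, the difference $\langle x^2\rangle-\sqrt{\Ts/\pi}$ has the sign of $\Th-\Ts$.} In physical units, hydrodynamic interactions expand the cloud if and only if
\begin{equation}
\frac{\vsw^2\Dr}{\Dr^2+\osw^2}<\mu^{\mathrm t}fL .
\label{switch}
\end{equation}
They compress it if the inequality is reversed. At equality, $p=p_{\Ts}$ for all $\lambda$.

We can also determine the shape at the center. Locally, $\vect U$ has one more derivative than $\Th\nabla p+p\nabla\cV$. Alternating this fact with (\ref{noflux}) shows that $p$ and $\vect U$ are smooth, and then that $p>0$. Let $\Th>\Ts$ and suppose that $U'(0)=0$, so that $U=O(x^3)$. The divergence of (\ref{Ueq}) at the origin then requires
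\begin{equation}
\fl0=\left(|\nabla|\,\nabla\cdot\vect U\right)(\vect 0)
=-\frac{1}{2\pi}\int\dd\vect x\,\frac{\nabla\cdot\vect U}{x^3}
=-\frac{3}{2\pi}\int\dd\vect x\,\frac{U}{x^4},
\end{equation}
which is impossible. Thus $U'(0)>0$, and (\ref{noflux}) shows that \textit{the density has a strict local minimum at the center of the quartic trap whenever (\ref{switch}) holds.} The same argument gives a strict local maximum for $\Th<\Ts$.

For illustration, we take the pushers of figure~4 in Ref.~\cite{hoell}, which have $\Dr=12$, $\vsw\approx53$, and $fL=187.5$. Keeping the speed fixed, (\ref{temps}) gives $\Th=94.75$ and $\Ts\approx1+117/(1+\osw^2/\Dr^2)$. At weak coupling, circling can reduce the root-mean-square radius by a factor of up to $118^{1/4}\approx3.3$. At strong coupling, this factor tends to one. The switch (\ref{switch}) occurs at $|\osw|\approx0.5\Dr$. The numerical study itself used $R\approx1.8$ and $\lambda\approx0.4$, so it lies outside our asymptotic regime and is not contradicted. The sign in (\ref{switch}) agrees with the weaker localization reported there for tightly circling pushers.

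\subsection{Pullers}

Weak pullers with $|f|L<2k_\mathrm{B}T$ have $0<\Th<\Ts$ and are covered by the above results. For stronger pullers, $\Th$ is negative. We treat them by a virial argument, as is customary for self-gravitating and chemotactic systems \cite{chavanis}.

We test (\ref{cross}) with $\cV$. To justify this, we use radial test functions of gradient $\zeta(x/l)\nabla\cV$ and let $l\to\infty$. Dominated convergence applies because $\langle x^6\rangle<\infty$, $p\nabla\cV\in L^{4/3}$, and $\vect U\in L^4$. The result is
\begin{equation}
\fl16\left\langle\Ts x^2-x^6\right\rangle
=\lambda\int p\nabla\cV\cdot\left[\Os*(p\nabla\cV)\right]+\lambda\Th\int p\nabla\cV\cdot(\Os*\nabla p).
\label{virial}
\end{equation}
The first integral is non-negative. In the second, we use $\Os*\nabla p=x^{-1}*\nabla p$, integrate by parts, and symmetrize. With $d=|\vect x-\vect y|$ and
\begin{equation}
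[\nabla\cV(\vect x)-\nabla\cV(\vect y)]\cdot(\vect x-\vect y)=2(x^2+y^2)d^2+2(x^2-y^2)^2,
\end{equation}
we obtain
\begin{equation}
\fl-\int p\nabla\cV\cdot(\Os*\nabla p)
=\int\dd\vect x\,\dd\vect y\,p(\vect x)p(\vect y)\left[\frac{x^2+y^2}{d}+\frac{(x^2-y^2)^2}{d^3}\right]\ge\langle x\rangle .
\end{equation}
The singularity is handled by first replacing the kernel $1/d$ by $(d^2+\eta^2)^{-1/2}$. As $\eta\to0$, the left-hand side converges by dominated convergence and the symmetrized integral by monotone convergence. The final inequality follows from $d\le x+y$ and $x^2+y^2\ge(x+y)^2/2$.

The right-hand side of (\ref{virial}) is therefore at least $\lambda|\Th|\langle x\rangle$. The left-hand side is at most $64(\Ts/5)^{5/4}\langle x\rangle$, as one sees by maximizing $\Ts x-x^5$. Thus, \textit{for $\Th<0$ there is no limiting density, symmetric or not, if}
\begin{equation}
\lambda>\lambda_{\mathrm c}=\frac{64}{|\Th|}\left(\frac{\Ts}{5}\right)^{5/4}.
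\label{collapse}
\end{equation}
By section~\ref{sec:cross}, any sequence of steady states of the full DDFT with $R\to\infty$ at such a fixed $\lambda$ must have $J\to\infty$. In this sense, no steady cloud remains regular on the scale of the trap.

Circling lowers the bound (\ref{collapse}) considerably. For the above parameters with $f$ reversed, it falls from about $36$ for straight swimming towards $0.09$ for tight circling. We expect a dense cluster to form, as in homogeneous sheets \cite{bardfalvy}. However, we have not determined this state, and we do not claim that $\lambda_{\mathrm c}$ is sharp.

\section{Conclusions}
\label{sec:concl}

In summary, we have analyzed the DDFT of hydrodynamically interacting circle swimmers in a wide quartic trap. For dilute pushers, localization by curvature holds at weak hydrodynamic coupling, see (\ref{small}). It disappears at strong coupling, where the density is set by the temperature and the force dipole alone, see (\ref{main}) and (\ref{mainL1}). Because the coupling scales as $N/R$, the second regime is reached at arbitrarily low area fraction. In between, (\ref{cross}) yields the exact criterion (\ref{switch}) for the expansion of a cloud of pushers and the bound (\ref{collapse}) for pullers.

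Our statements concern the DDFT, and we have not assessed its closure against the underlying many-body dynamics. The constants $C$, $\delta_*$, and $R_0$ were not evaluated. Diluteness is proved for the steady states that we construct, but it remains a hypothesis for time-dependent solutions. Uniqueness and stability of the steady states are likewise open.

An experimental test would require swimmers at a fluid--fluid interface, far from solid walls that would screen the flow. There, one could record the radius of a trapped cloud while adding swimmers. For pushers, the two limiting radii would measure the long-time diffusivity and the force dipole, respectively. On the theoretical side, it would be interesting to include non-spherical bodies. They align in strain flows and can synchronize \cite{thambi}, which adds a further term to the entropy balance (\ref{bal3}).

\appendix
\section{Existence of dilute steady states}

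We use two standard results. First, consider a diffusion with constant non-degenerate diffusion matrix and smooth drift, whose generator applied to $r^2$ tends to $-\infty$ at infinity. It has exactly one stationary probability density, which is smooth and positive \cite{bogachev}. Second, let $\mathcal U$ be a bounded open neighborhood of zero in a Banach space, and let $\mathcal T$ be a continuous compact map from its closure into that space. If $\psi\ne s\mathcal T\psi$ for all $\psi\in\partial\mathcal U$ and $0<s\le1$, then $\mathcal T$ has a fixed point in $\mathcal U$. This is the Leray--Schauder alternative \cite{granas}.

We fix $N$ and $R$, with $\Th>0$. Our Banach space consists of the functions $\psi$ that are invariant under joint rotations of position and orientation and have finite norm $\|\psi\|=\int(1+r^4)|\psi|$. For such $\psi$, we compute $\vect u$, $\Omega$, and $\nabla W$, moving the gradient in $\nabla\rho$ onto the smooth kernels. These fields and all their derivatives are bounded. They depend continuously on $\psi$ and are uniformly bounded on bounded sets. We freeze them in (\ref{ddft}) and define $\mathcal T\psi$ as the stationary solution of mass $N$ of the resulting linear equation. It exists and is unique, because $-\nabla V$ dominates the drift at large $r$. By uniqueness, it is rotationally symmetric.

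Applying the generator to even powers of $r$ bounds all moments of $\mathcal T\psi$, uniformly for $\psi$ in bounded sets. Interior elliptic estimates and Harnack's inequality on balls of radius $(1+r)^{-3}$ then give the decay and the bounds on logarithmic derivatives required in section~\ref{sec:model}. The identity in (\ref{bal3}), applied to $\mathcal T\psi$, gives $\cI\le\|\vect u-\nabla V-\nabla W\|_\rho^2$. Hence the first derivatives of $\mathcal T\psi$ are uniformly bounded in $L^1$. Together with the sixth moment, Rellich's theorem shows that $\mathcal T$ is compact. If $\psi_l\to\psi$, every limit point of $\mathcal T\psi_l$ solves the linear equation belonging to $\psi$. Uniqueness therefore implies that $\mathcal T$ is continuous.

Finally, let $\mathcal U$ be the set on which
\begin{equation}
\sup_{\vect r}\;K*\int\dd\varphi\,|\psi|<\delta_*,\qquad\|\psi\|<C_0NR^4 .
\end{equation}
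Suppose that $\psi=s\mathcal T\psi$ in the closure of $\mathcal U$, with $0<s\le1$. Then $\psi$ is a dilute steady state of the full DDFT with mass $sN$. None of our estimates requires this mass to be an integer. Thus (\ref{gap}) applies and gives $\delta\le CR^{-\varepsilon/2}$ as well as $\|\psi\|=sN(1+R^4\langle x^4\rangle)\le CNR^4$. We choose $C_0>C$, and $R_0$ so large that $CR_0^{-\varepsilon/2}<\delta_*$. For $R\ge R_0$, such a $\psi$ cannot lie on $\partial\mathcal U$. Therefore, $\mathcal T$ has a fixed point in $\mathcal U$, which is the required steady state.

\section*{References}

\begin{thebibliography}{99}
\bibitem{lauga} Lauga E, DiLuzio W R, Whitesides G M and Stone H A 2006 {\it Biophys. J.} {\bf 90} 400
\bibitem{kummel} K\"ummel F, ten Hagen B, Wittkowski R, Buttinoni I, Eichhorn R, Volpe G, L\"owen H and Bechinger C 2013 {\it Phys. Rev. Lett.} {\bf 110} 198302
\bibitem{huang} Huang M, Hu W, Yang S, Liu Q-X and Zhang H P 2021 {\it Proc. Natl Acad. Sci. USA} {\bf 118} e2100493118 (arXiv:2106.06754)
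\bibitem{teeffelen} van Teeffelen S and L\"owen H 2008 {\it Phys. Rev. E} {\bf 78} 020101
\bibitem{caprini} Caprini L, L\"owen H and Marini Bettolo Marconi U 2023 Chiral active matter in external potentials, arXiv:2306.11133
\bibitem{pattanayak} Pattanayak A, Shee A, Chaudhuri D and Chaudhuri A 2025 Chirality, confinement and dimensionality govern re-entrant transitions in active matter, arXiv:2509.03448
\bibitem{nash} Nash R W, Adhikari R, Tailleur J and Cates M E 2010 {\it Phys. Rev. Lett.} {\bf 104} 258101
\bibitem{hennes} Hennes M, Wolff K and Stark H 2014 {\it Phys. Rev. Lett.} {\bf 112} 238104
\bibitem{menzel} Menzel A M, Saha A, Hoell C and L\"owen H 2016 {\it J. Chem. Phys.} {\bf 144} 024115
\bibitem{hoell} Hoell C, L\"owen H and Menzel A M 2017 {\it New J. Phys.} {\bf 19} 125004 (arXiv:1807.06506)
\bibitem{hoellmulti} Hoell C, L\"owen H and Menzel A M 2019 {\it J. Chem. Phys.} {\bf 151} 064902
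\bibitem{bleibel} Bleibel J, Dom\'inguez A, G\"unther F, Harting J and Oettel M 2014 {\it Soft Matter} {\bf 10} 2945 (arXiv:1305.3715)
\bibitem{pelaez} Pel\'aez R P \textit{et al} 2018 Hydrodynamic fluctuations in quasi-two dimensional diffusion, arXiv:1802.07356
\bibitem{michelin} Michelin S and Lauga E 2010 {\it Bull. Math. Biol.} {\bf 72} 973 (arXiv:0912.5199)
\bibitem{thambi} Thambi A G, Dodge A N and Uspal W E 2026 Synchro-nematic and -antinematic ordering of spheroidal circle swimmers, arXiv:2607.04589
\bibitem{skultety} \v{S}kult\'ety V, B\'ardfalvy D, Stenhammar J, Nardini C and Morozov A 2023 Hydrodynamic instabilities in a 2-D sheet of microswimmers embedded in a 3-D fluid, arXiv:2302.13966
\bibitem{bardfalvy} B\'ardfalvy D \textit{et al} 2023 Collective motion in a sheet of microswimmers, arXiv:2310.05554
\bibitem{saintillan} Saintillan D and Shelley M J 2008 {\it Phys. Fluids} {\bf 20} 123304
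\bibitem{pavliotis} Pavliotis G A and Stuart A M 2008 {\it Multiscale Methods: Averaging and Homogenization} (New York: Springer)
\bibitem{nirenberg} Nirenberg L 1959 {\it Ann. Scuola Norm. Sup. Pisa} {\bf 13} 115
\bibitem{lieb} Lieb E H and Loss M 2001 {\it Analysis} 2nd edn (Providence, RI: American Mathematical Society)
\bibitem{liu} Liu Q 2017 Stein variational gradient descent as gradient flow {\it Adv. Neural Inf. Process. Syst.} {\bf 30}
\bibitem{gorham} Gorham J and Mackey L 2017 Measuring sample quality with kernels {\it Proc. Mach. Learn. Res.} {\bf 70} 1292
\bibitem{chavanis} Chavanis P-H 2007 Critical mass of bacterial populations and critical temperature of self-gravitating Brownian particles in two dimensions, arXiv:0706.3603
\bibitem{bogachev} Bogachev V I, Krylov N V, R\"ockner M and Shaposhnikov S V 2015 {\it Fokker--Planck--Kolmogorov Equations} (Providence, RI: American Mathematical Society)
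\bibitem{granas} Granas A and Dugundji J 2003 {\it Fixed Point Theory} (New York: Springer)
\end{thebibliography}

\end{document}
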